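\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Dehn}{Dehn}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
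\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Higher Chern classes]{Higher Chern classes of almost representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An almost representation $\rho:\G\to U(n)$ of a discrete group defines vector bundles $E_\rho$ on finite subcomplexes of $B\G$. Dadarlat and Glebe computed $c_1(E_\rho)$, and the higher Chern classes when $\rho$ is projective. We compute all real Chern classes of $E_\rho$ for every $\rho$ with defect $\delta<1/4$, by explicit local cocycles. To leading order, $\ch_k(E_\rho)$ is the trace of the $k$-th cup power of the defect, up to a universal constant. For nilpotent groups we determine which Chern numbers can have the maximal order $n\delta^k$, and we show that the others are smaller by a power of $\delta$. For Heisenberg groups the exact order is $n\delta^{k+1/2}$ above the middle dimension. For a certain poly-$\Z$ group, the least $n$ which allows $\ch_3(E_\rho)\neq0$ is exponential in $\delta^{-1/2}$.
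\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a countable discrete group $\G$ and a map $\rho:\G\to U(n)$ with $\rho(1)=1$. The \emph{defect} of $\rho$ is the function
\[F(a,b)=\rho(a)\rho(b)-\rho(ab).\]
One calls $\rho$ an $(S,\delta)$-representation, or informally an almost representation, when $\|F(a,b)\|<\delta$ for all $a,b$ in a finite set $S\subset\G$.

The examples of Kazhdan \cite{Kaz} and Voiculescu \cite{Voi} show that such a map can be far from every representation. They are detected by a winding number \cite{Kaz}, \cite{EL}, which Dadarlat extended to arbitrary two-dimensional homology classes \cite{Dad}. Further invariants come from the correspondence between almost representations and almost flat bundles, due to Connes, Gromov and Moscovici \cite{CGM}; see also \cite{CD}, \cite{Hun}. It attaches to $\rho$ a bundle $E^Y_\rho$ of rank $n$ on a finite subcomplex $Y\subset B\G$. Dadarlat and Glebe \cite{DG} proved that the $K$-theory classes of these bundles classify the almost representations of torsion-free amenable groups up to stable equivalence. Willett \cite{Wil} and Weinberger, Wu and Yu \cite{WWY} obtained such classifications for more groups, and Zhang \cite{Zha} gave a quantitative version.

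It is therefore desirable to read the characteristic classes of $E^Y_\rho$ from the matrices $\rho(a)$. Theorem~1.1 of \cite{DG} does this in two cases. For $S$ large and $\delta$ small, depending on $Y$, it shows that $c_1(E^Y_\rho)$ is represented by
\begin{equation}\label{eq:omega}
\omega(a,b)=\frac1{2\pi\ii}\Tr\log\big(\rho(a)\rho(b)\rho(ab)^{-1}\big),
\end{equation}
and that $\ch(E^Y_\rho)=ne^{[\omega]/n}$ if $\rho$ is projective. In general $c_1$ does not determine the higher classes, as the examples in \cite[Section~8]{DG} show. Our first result computes all of them, with no projectivity assumption.

We use the $\Delta$-complex model of $B\G$ with $m$-simplices $\sigma=[a_1|\dots|a_m]$. Let $\|\cdot\|_p$ be the unnormalized Schatten norm, so that $\|\cdot\|_\infty=\|\cdot\|$, and set
\[\df_{Y,p}(\rho)=\max_{[a|b]\in Y}\|F(a,b)\|_p,\qquad \df_Y(\rho)=\df_{Y,\infty}(\rho).\]
For a simplex $\sigma$ put $u_{ii}=1$, and $u_{ij}=u_{ji}^*=\rho(a_{i+1}\cdots a_j)$ for $0\leq i<j\leq m$. In barycentric coordinates $t_0,\dots,t_m$ on $\Delta^m$, define the block matrix
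\[h_\sigma(t)=(t_iu_{ij})_{0\leq i,j\leq m}\in M_{m+1}(M_n(\C)).\]
For $k\geq1$, $\sigma=[a_1|\dots|a_{2k}]$ and $h=h_\sigma$, set
\begin{align}
\omega_k(\sigma)&=\frac1{(2\pi\ii)^k}\sum_{r=0}^\infty\frac{(2k+2r)!}{(k+r)!\,(2k+r)!}
\int_{\Delta^{2k}}\Tr\Big(\big(h-\tfrac12\big)\big(h-h^2+dh\big)^{2k+r}\Big),\label{eq:omegak}\\
\nu_k(\sigma)&=\frac1{k!\,(2\pi\ii)^k}\Tr\Big(F(a_1,a_2)\cdots F(a_{2k-1},a_{2k})\,\rho(a_1\cdots a_{2k})^{-1}\Big).\label{eq:nuk}
\end{align}
In \eqref{eq:omegak} one integrates the component of degree $2k$. Its coefficients are polynomials in $t$, so each integral is a rational linear combination of traces of words in the $u_{ij}$.

\begin{theorem}\label{thm:main}
Let $Y$ be a finite subcomplex of $B\G$ and let $\rho:\G\to U(n)$ be a unital map with $\df_Y(\rho)<1/4$. Then $E^Y_\rho$ is defined, and the following hold for all $k\geq1$.

(1) The series \eqref{eq:omegak} converges absolutely and defines a real $2k$-cocycle on $Y$ such that
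\[\ch_k(E^Y_\rho)=[\omega_k]\quad\text{in }H^{2k}(Y,\R).\]
Hence the total Chern class of $E^Y_\rho$ is $\exp\big(\sum_{k}(-1)^{k-1}(k-1)!\,[\omega_k]\big)$, and $k!\,\omega_k$ takes integer values on integral cycles. Moreover $\omega_1=\omega$, and $[\omega_k]=\frac n{k!}\big(\frac1n[\omega]\big)^k$ if $\rho$ is projective.

(2) There is a constant $C_k$, depending only on $k$, such that if $\df_Y(\rho)\leq1/8$, then every real $2k$-cycle $c$ of $Y$ satisfies
\[\big|\langle\ch_k(E^Y_\rho),c\rangle-\langle\nu_k,c\rangle\big|\leq C_k\,\|c\|_1\,\df_{Y,k+1}(\rho)^{k+1}.\]
\end{theorem}

Here $\|c\|_1$ is the sum of the absolute values of the coefficients of $c$. Part (1) contains both parts of \cite[Theorem~1.1]{DG}. Part (2) says that the exponential formula for projective representations holds for all almost representations to leading order in each degree, once the scalar cocycle is replaced by the matrix-valued defect. By H\"older's inequality it gives, for $\df_Y(\rho)\leq1/8$,
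\begin{equation}\label{eq:bound}
|\langle\ch_k(E^Y_\rho),c\rangle|\leq C_k'\|c\|_1\df_{Y,k}(\rho)^k\leq C_k'\|c\|_1\,n\,\df_Y(\rho)^k .
\end{equation}

\begin{corollary}\label{cor:schatten}
Let $\rho_j:\G\to U(n_j)$ be unital maps whose defects tend to zero pointwise in the Schatten $p$-norm, and let $c$ be an integral $2k$-cycle of $Y$. If $p\leq k+1$, then for large $j$ the number $k!\langle\ch_k(E^Y_{\rho_j}),c\rangle$ is the integer nearest to $k!\langle\nu_k,c\rangle$. If $p\leq k$, it is zero for large $j$. The last assertion fails for $\G=\Z^{2k}$ and every $p>k$.
\end{corollary}

In the second half of the paper we ask how large the Chern numbers can be for a given dimension and defect. Let $\G$ be finitely presented, let $c$ be a real $2k$-cycle, and let $Y$ be the smallest subcomplex supporting $c$. Fix a word ball $S$ which contains the edges of $Y$ and whose radius exceeds the length of each relator. For $0<\delta\leq1/8$ put
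\[\kappa_c(\delta)=\sup\Big\{\tfrac1n|\langle\ch_k(E^Y_\rho),c\rangle|\ :\ n\geq1,\ \rho:\G\to U(n)\text{ an $(S,\delta)$-representation}\Big\}.\]
By \eqref{eq:bound}, $\kappa_c(\delta)=O(\delta^k)$. If $c$ is integral, an $(S,\delta)$-representation with nonzero Chern number on $c$ has dimension at least $1/(k!\,\kappa_c(\delta))$. We write $\asymp$ for equality up to bounded factors as $\delta\to0$.

\begin{theorem}\label{thm:gap}
Let $\G$ be a finitely generated nilpotent group. There is $\ep>0$ such that the following holds for every $k\geq1$ and every real $2k$-cycle $c$.

(1) If $\langle x_1\smile\cdots\smile x_k,c\rangle\neq0$ for some $x_1,\dots,x_k\in H^2(\G,\R)$, then $\kappa_c(\delta)\asymp\delta^k$.

(2) Otherwise $\kappa_c(\delta)=O(\delta^{k+\ep})$.
\end{theorem}

For a class of nilpotent groups we find the exact order. Let $\mathfrak f$ be a finitely generated free real Lie algebra, graded by bracket length. Let $\mathfrak r$ be a graded ideal such that $\mathfrak g=\mathfrak f/\mathfrak r$ is nilpotent, and let $G$ be the corresponding simply connected Lie group. Denote by $D$ the automorphism which multiplies the elements of degree $i$ by $2^i$. Let $\G\subset G$ be a lattice with $D(\G)\subset\G$. By Nomizu's theorem \cite{Nom}, $H_*(\G,\R)\cong H_*(\mathfrak g)$. This space is the direct sum of the eigenspaces of $D_*$ with eigenvalues $2^w$, and we call $w$ the \emph{weight}.

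\begin{theorem}\label{thm:carnot}
In this setting let $d\geq2$. Suppose that $\mathfrak r$ vanishes in degrees less than $d$ and that the Dehn function of $\G$ is $O(N^d)$. If $[c]\in H_{2k}(\G,\R)$ is nonzero and $w$ is the least weight occurring in it, then
\[\kappa_c(\delta)\asymp\delta^{w/d}.\]
In particular, for the integral Heisenberg group $\HH_{2m+1}$, $m\geq2$, and any nonzero class $[c]$ of degree $2k$,
\[\kappa_c(\delta)\asymp\begin{cases}\delta^{k}&\text{if }2\leq 2k\leq m,\\ \delta^{k+1/2}&\text{if }m<2k\leq2m.\end{cases}\]
\end{theorem}

The examples with $\ch_k\neq0$ in \cite[Section~8]{DG} have dimension of order $\delta^{-k}$, which is optimal by \eqref{eq:bound}. For $\HH_5$, by contrast, $\ch_2\neq0$ forces dimension at least of order $\delta^{-5/2}$. For poly-$\Z$ groups there is no polynomial bound in general.

\begin{theorem}\label{thm:sol}
Let $\G=(\Z^3\rtimes\Z^2)\times\Z$, where $\Z^3$ is the ring of integers of a totally real cubic field and $\Z^2$ is the group of squares of its units. Let $c$ generate $H_6(\G,\Z)\cong\Z$. If $n(\delta)$ is the least dimension of an $(S,\delta)$-representation with $\langle\ch_3(E^Y_\rho),c\rangle\neq0$, then $\log n(\delta)\asymp\delta^{-1/2}$.
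\end{theorem}

The last two theorems depend on the fact that the constants in Theorem~\ref{thm:main} do not involve $Y$: we apply it on complexes which grow as $\delta\to0$. All our results concern real cohomology, and we do not address torsion in the integral Chern classes.

Several ingredients come from earlier work. The unitaries $u_{ij}$ form a lattice gauge field. L\"uscher \cite{Lus} and Phillips and Stone \cite{PS} computed characteristic classes of such fields by building interpolating transition functions, so the mere existence of local representatives is not new. What Theorem~\ref{thm:main} adds is a closed formula which extends \eqref{eq:omega}, holds in a range independent of $Y$, $k$ and $n$, and can be expanded in the defect. The threshold $1/4$ for constructing the bundle also occurs in \cite{WWY}; see \cite[Definition~2.8]{Zha}. The series \eqref{eq:omegak} was found by expanding the finite-dimensional eta form \cite{BC} of a superconnection \cite{Qui1}, although our proof is direct. Traces of powers of a defect are classical in cyclic cohomology \cite{Qui2}, \cite{CQ}, and related asymptotic cocycles appear in \cite{CM}, \cite{CGM}. For smooth bundles, the analogue of \eqref{eq:bound} is the Chern--Weil estimate familiar from the theory of $K$-area \cite{Gro}. Degree two obstructions in Schatten norms were studied by Glebe \cite{Gle}.

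\section{Bundles associated to almost representations}\label{sec:bundles}

Forms and connections on $Y$ are understood to be smooth on each simplex and compatible with restriction to faces. The de Rham theorem, including products, and Chern--Weil theory hold in this setting \cite{Dup}. A form gives a cochain by integration. For a connection with curvature $R$ we represent $\ch_k$ by $\Tr(R^k)/(k!(2\pi\ii)^k)$. This is the sign for which $c_1=[\omega]$, as in \cite{DG}. The other common convention multiplies $\ch_k$ by $(-1)^k$.

Fix an $m$-simplex $\sigma$ of $Y$. Put $U=(u_{ij})$ and $T=\diag(t_0,\dots,t_m)$, so that $h=h_\sigma=TU$. Let
\[F_{ijl}=u_{ij}u_{jl}-u_{il}.\]
This vanishes when two indices coincide. A permutation of three distinct indices replaces $u_{ij}u_{jl}u_{li}$ by a unitary conjugate of itself or of its inverse. Hence $\|F_{ijl}\|_p\leq\df_{Y,p}(\rho)$ for all $i,j,l$. Set $\Phi=UTU-U$. Since $\sum t_j=1$, we have
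\begin{equation}\label{eq:Phi}
\Phi_{il}=\sum_jt_jF_{ijl},\qquad h-h^2=-T\Phi,\qquad U\,dT\,U=d\Phi .
\end{equation}
For a block matrix $A$ let $|A|_p=\max_j\sum_i\|A_{ij}\|_p$. These norms satisfy H\"older's inequality; in particular $|\cdot|_\infty$ is submultiplicative. Also $|\Tr A|\leq(m+1)|A|_1$. From \eqref{eq:Phi},
\begin{equation}\label{eq:q}
|h-h^2|_p\leq\df_{Y,p}(\rho).
\end{equation}

Suppose that $\df_Y(\rho)<1/4$. By \eqref{eq:q} the spectrum of $h$ misses the line $\operatorname{Re}z=1/2$. Let $\chi$ be the characteristic function of $\{\operatorname{Re}z>1/2\}$. Then $e_\sigma=\chi(h_\sigma)$ is a smooth family of idempotents. Evaluation at a vertex shows that its rank is $n$. On the face $t_l=0$, the matrix $h_\sigma$ takes values in the subspace of vectors with vanishing $l$-th block, and its restriction to this subspace is $h_{\partial_l\sigma}$. Since $\chi(0)=0$, the idempotents $e_\sigma$ and $e_{\partial_l\sigma}$ are related in the same way. So their ranges agree on this face, and so do the connections $e_\sigma\circ d$ and $e_{\partial_l\sigma}\circ d$.

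\begin{definition}\label{def:bundle}
$E^Y_\rho$ is the bundle on $Y$ whose pullback to each simplex $\sigma$ is the range of $e_\sigma$. We equip it with the connection $e_\sigma\circ d$, whose curvature is $e_\sigma(de_\sigma)^2$.
\end{definition}

The bundle of \cite[Definition~4.1]{DG} is defined as follows. Take a finite open cover $(V_\alpha)$ of $Y$ which trivializes the covering $E\G\to B\G$, with transition elements $s_{\alpha\beta}\in\G$. Take functions $\chi_\alpha\geq0$ supported in $V_\alpha$ with $\sum\chi_\alpha^2=1$. The bundle is the range of a projection close to the matrix $(\chi_\alpha\chi_\beta\rho(s_{\alpha\beta}))$.

\begin{lemma}\label{lem:compare}
Given these data, there are $S$ and $\delta>0$ such that the two bundles are isomorphic for every $(S,\delta)$-representation.
\end{lemma}

\begin{proof}
Pull the covering back to a simplex $[a_1|\dots|a_m]$. Each vertex $i$ gives a further trivialization, and $s_{ij}=a_{i+1}\cdots a_j$ for $i<j$. Let $\mu,\mu'$ run through both kinds of indices. The mixed transition elements $s_{i\alpha}$ are locally constant, so they take finitely many values over the support of $\chi_\alpha$. Let $S$ contain all these values of all $s_{\mu\mu'}$, for all simplices of $Y$. Put $u_{\mu\mu'}=\rho(s_{\mu\mu'})$ unless both indices are vertices. In that case keep $u_{ij}$, which is within $\delta$ of $\rho(s_{ij})$.

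For $\lambda\in[0,1]$ let $w_i=(1-\lambda)t_i$ and $w_\alpha=\lambda\chi_\alpha^2$. The matrix $H=(\sqrt{w_\mu w_{\mu'}}\,u_{\mu\mu'})$ is continuous. Since $\sum w_\mu=1$, it satisfies $\|H^2-H\|\leq C\delta$, where $C$ depends only on the number of indices. For small $\delta$ the ranges of $\chi(H)$ form a bundle of rank $n$ on $Y\times[0,1]$. At $\lambda=1$ this is the bundle of \cite{DG}. At $\lambda=0$ we have $H=T^{1/2}UT^{1/2}$ and $T^{1/2}H=hT^{1/2}$. Thus $T^{1/2}$ maps the range of $\chi(H)$ to that of $\chi(h)$. It is injective there, because the range of $\chi(H)$ lies in the range of $T^{1/2}$. So it is an isomorphism.
\end{proof}

We shall construct almost representations by parallel transport. The next lemma is a form of the approximate monodromy correspondence \cite{CGM}, \cite{CD}, \cite{Hun}. Let $M$ be a closed aspherical Riemannian manifold with fundamental group $\G$. Fix a map $\varphi:B\G\to M$ which induces the identity on $\G$, is smooth on simplices, and is constant on the edge $[1]$.

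\begin{lemma}\label{lem:holonomy}
For finite $S$ and $Y$ there is $C$ with the following property. Let $E\to M$ be a hermitian bundle of rank $n$ with a unitary connection whose curvature has norm less than $\ep$, where $C\ep<1/4$. Then there is an $(S,C\ep)$-representation $\rho:\G\to U(n)$ with $E^Y_\rho\cong\varphi^*E|_Y$.
\end{lemma}

\begin{proof}
Enlarge $Y$ so that it contains $[a|b]$ for all $a,b\in S$. Identify the fiber at the base point with $\C^n$, and let $\rho(a)$ be parallel transport backwards along $\varphi([a])$. On a simplex, $u_{ij}$ is then transport in $\varphi^*E$ from the vertex $j$ to the vertex $i$. Let $\tau_i(t)$ be transport along the segment from the vertex $i$ to $t$. The holonomy around a triangle differs from $1$ by at most $\ep$ times its area. Hence $\|\tau_i^{-1}\tau_j-u_{ij}\|<C\ep/3$ for a suitable $C$.

The contractions $u^\lambda_{ij}=(1-\lambda)u_{ij}+\lambda\tau_i^{-1}\tau_j$ are compatible with faces and satisfy $\|u^\lambda_{ij}u^\lambda_{jl}-u^\lambda_{il}\|<C\ep$. For $\lambda=0$ this bounds the defect of $\rho$. The construction of Definition~\ref{def:bundle} applies to $(t_iu^\lambda_{ij})$ and gives a bundle on $Y\times[0,1]$. At $\lambda=1$ this matrix is an idempotent, whose range is the image of the embedding $\xi\mapsto(t_i\tau_i^{-1}\xi)_i$ of $\varphi^*E$.
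\end{proof}

\section{Proof of part (1) of Theorem \ref{thm:main}}

Let $h$ be any smooth block matrix valued function on a compact manifold with corners. Put $y=h-\frac12$ and $q=h-h^2=\frac14-y^2$, and assume that $\theta=\sup|q|_\infty<1/4$. Let $P_{j,r}$ be the sum of all words with $j$ letters $dh$ and $r$ letters $q$, with $P_{j,-1}=0$. Define
\[\eta_k(h)=\sum_{r\geq0}\gamma_r\Tr(yP_{2k,r}),\qquad\gamma_r=\frac{(2k+2r)!}{(k+r)!\,(2k+r)!}.\]
Thus $\omega_k(\sigma)=(2\pi\ii)^{-k}\int_{\Delta^{2k}}\eta_k(h_\sigma)$. We have $\gamma_r\leq4^{k+r}$, and $P_{j,r}$ consists of $\binom{j+r}r$ words of size $O(\theta^r)$. Since $4\theta<1$, the series converges absolutely and uniformly, together with all derivatives.

\begin{proposition}\label{prop:closed}
For $k\geq1$ the form $\eta_k(h)$ is closed. If $h=e$ is idempotent, then $\eta_k(e)=\frac1{k!}\Tr(e(de)^{2k})$.
\end{proposition}

\begin{proof}
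The second assertion holds because $\gamma_0=1/k!$ and $\Tr((de)^{2k})=0$. For the first, we claim that
\begin{equation}\label{eq:dP}
dP_{2k,r}=-yP_{2k+1,r-1}-P_{2k+1,r-1}\,y.
\end{equation}
Write a word of $P_{2k+1,r-1}$ as $W=q^{b_0}dh\,q^{b_1}\cdots dh\,q^{b_{2k+1}}$. Let $W^{(l)}$ be obtained by inserting $y$ next to $q^{b_l}$; the side does not matter, since $y$ commutes with $q$. We have $dq=-y\,dh-dh\,y$. Group the terms of $dP_{2k,r}$ according to the word $W$ that results when the differentiated letter $q$ is changed to $dh$. The terms belonging to $W$ add up to
\[-\sum_{l=1}^{2k+1}(-1)^{l-1}\big(W^{(l-1)}+W^{(l)}\big)=-W^{(0)}-W^{(2k+1)}=-yW-Wy.\]
This proves \eqref{eq:dP}.

Let $\tau_r=\Tr P_{2k+1,r}$. The trace of a word with an odd number of letters $dh$ is invariant under cyclic permutations. Averaging over these permutations gives
\[\Tr(dh\,P_{2k,r})=\frac{2k+1}{2k+1+r}\,\tau_r,\qquad\Tr(qP_{2k+1,r-1})=\frac r{2k+1+r}\,\tau_r .\]
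Using \eqref{eq:dP} and $y^2=\frac14-q$ we obtain
\[d\Tr(yP_{2k,r})=\Tr(dh\,P_{2k,r})-2\Tr(y^2P_{2k+1,r-1})=\frac{2k+1+2r}{2k+1+r}\,\tau_r-\frac12\tau_{r-1}.\]
Now $\gamma_r\frac{2k+1+2r}{2k+1+r}=\frac12\gamma_{r+1}$. So the differential of the sum of the terms with $r\leq N$ is $\frac12\gamma_{N+1}\tau_N$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
On each simplex $\sigma$ of $Y$, deform $h=h_\sigma$ by
\[h_s=\tfrac12+y(1-4sq)^{-1/2},\qquad0\leq s\leq1 .\]
Then $h_0=h$ and $h_1=e_\sigma$. Also $h_s-h_s^2=(1-s)q(1-4sq)^{-1}$ has norm at most $(1-s)\theta/(1-4s\theta)\leq\theta$. By Proposition~\ref{prop:closed}, $\eta_k(h_s)$ is a closed form on $\Delta^m\times[0,1]$.

On a face, $h_s$ is block triangular after reordering the indices. Its diagonal blocks are the matrix $h_s$ of that face and $0$. The zero block does not contribute to $\eta_k$, so these forms are compatible with faces. By Stokes' theorem, $\omega_k$ is a cocycle and is cohomologous to the Chern--Weil cocycle
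\[\sigma\mapsto\frac1{k!(2\pi\ii)^k}\int_{\Delta^{2k}}\Tr\big(e_\sigma(de_\sigma)^{2k}\big).\]
Therefore $[\omega_k]=\ch_k(E^Y_\rho)$. The formula for the total Chern class and the integrality follow from Newton's identities.

Reversing the order of $2k$ one-forms produces the sign $(-1)^k$, so $\overline{\eta_k(TU)}=(-1)^k\eta_k(UT)$. Moving one constant factor $U$ around each trace gives $\eta_k(UT)=\eta_k(TU)$. Hence $\omega_k$ is real.

For the remaining assertions, conjugate $h_\sigma$ by the constant matrix $\diag(u_{00},\dots,u_{0m})$. This replaces $u_{ij}$ by $u_{0i}u_{ij}u_{j0}$. If $\rho$ is projective, the new entries are scalars. Then $e_\sigma$ becomes the tensor product of a rank one idempotent with $1_n$, and the curvature $R$ is scalar. Thus $\Tr(R^k)=n(\frac1n\Tr R)^k$, which gives $[\omega_k]=\frac n{k!}(\frac1n[\omega_1])^k$.

Finally let $\rho$ be arbitrary and $\sigma=[a|b]$. After the conjugation all entries of $U$ are $1$, except that $u_{12}=u_{21}^*=v:=\rho(a)\rho(b)\rho(ab)^{-1}$. By diagonalizing $v$, we reduce the equality $\omega_1=\omega$ to the case $n=1$, $|v-1|<1/4$. On the edges $q=0$, so $h_s$ does not depend on $s$ there. Stokes' theorem then gives $2\pi\ii\,\omega_1(\sigma)=\int_{\Delta^2}R$. On the edge from $i$ to $j$, the $i$-th column $\xi$ of $h$ satisfies $h\,d\xi=0$, so parallel transport along this edge is $u_{ji}$. The holonomy around the triangle is therefore $u_{02}u_{21}u_{10}=v^{-1}$. It also equals $\exp(-\int_{\Delta^2} R)$. The integral depends continuously on $v$. It vanishes for $v=1$, where $q=0$ and $(dh)^2=dT\,d\Phi=0$. Hence it equals $\log v$.
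\end{proof}

\section{Proof of part (2) of Theorem \ref{thm:main}}

Assume that $\df_Y(\rho)\leq1/8$ and put $\zeta=\df_{Y,k+1}(\rho)$. In this section all implied constants depend only on $k$. Forms on $\Delta^{2k}$ are estimated through their coefficients with respect to $dt_1,\dots,dt_{2k}$.

For a simplex $\sigma$ of $Y$ of any dimension, define a function of $(2k+1)$-tuples of its vertices, with repetitions allowed, by
\[\phi_\sigma(i_0,\dots,i_{2k})=\Tr\big(F_{i_0i_1i_2}F_{i_2i_3i_4}\cdots F_{i_{2k-2}i_{2k-1}i_{2k}}\,u_{i_{2k}i_0}\big).\]
If $\dim\sigma=2k$, then $\phi_\sigma(0,\dots,2k)=k!(2\pi\ii)^k\nu_k(\sigma)$.

\begin{lemma}\label{lem:tail}
On a $2k$-simplex $\sigma$ of $Y$,
\[k!\,\eta_k(h_\sigma)=\sum_{i_0,\dots,i_{2k}}\phi_\sigma(i_0,\dots,i_{2k})\,t_{i_0}dt_{i_1}\cdots dt_{i_{2k}}+O(\zeta^{k+1}).\]
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, the term $r=0$ of $k!\,\eta_k$ is
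\[\Tr\big(h(dh)^{2k}\big)=\Tr\big(T(d\Phi\,dT)^kU\big),\]
which is the displayed sum. The series $\sum_r\gamma_r\binom{2k+r}r8^{-r}$ converges. So it suffices to show that $\Tr(hW)$ and $\Tr W$ are $O(8^{-r}\zeta^{k+1})$ for each word $W$ of $P_{2k,r}$ with $r\geq1$.

Each letter has the form $AU$, where $A=dT$ for $dh$ and $A=T-TUT$ for $q$. In both cases $|A|_\infty=O(1)$ and $|UAU|_{k+1}=O(\zeta)$, since $UAU$ is $d\Phi$ or $-UT\Phi$. Write $W=A_1U\cdots A_{2k+r}U$ and put
\[B=(UA_1U)A_2(UA_3U)A_4\cdots A_{2k}(UA_{2k+1}U).\]
By H\"older's inequality, $|B|_1=O(\zeta^{k+1})$. We have $hW=TBW'$, where $W'$ consists of the last $r-1$ letters of $W$. At most $2k$ of these are $dh$, so $|W'|_\infty=O(8^{-r})$. This bounds $\Tr(hW)$.

If $r\geq2$, move the last $U$ to the front. This gives $\Tr W=\Tr(BW''A_{2k+r})$ with a subword $W''$ of length $r-2$, and the same estimate applies. If $r=1$, then $\Tr W=\pm\Tr(q(dT\,d\Phi)^k)=O(\zeta^{k+1})$.
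\end{proof}

Let $K(m)$ be the real chain complex whose basis in degree $j$ consists of all tuples in $\{0,\dots,m\}^{j+1}$, with the usual alternating boundary. It is acyclic in positive degrees. If $\dim\sigma=m$, then $\phi_\sigma$ is a $2k$-cochain on $K(m)$. We write $\partial$ for both boundaries and coboundaries.

\begin{lemma}\label{lem:bianchi}
All values of $\partial\phi_\sigma$ are at most $2\zeta^{k+1}$ in absolute value.
\end{lemma}

\begin{proof}
Abbreviate the entries of a tuple by $0,1,\dots,2k+1$. Expanding the definition of $F$ gives the Bianchi identity
\begin{equation}\label{eq:bianchi}
u_{01}F_{123}-F_{023}+F_{013}-F_{012}u_{23}=0 .
\end{equation}
Let $G_l$ be the product of the $k$ factors $F$ in the definition of $\phi_\sigma$, for the tuple with its $l$-th entry omitted. For $0\leq j<k$, write \eqref{eq:bianchi} for the entries $2j,\dots,2j+3$. Multiply it on the left by $F_{012}\cdots F_{2j-2,2j-1,2j}$ and on the right by $F_{2j+3,2j+4,2j+5}\cdots F_{2k-1,2k,2k+1}$. In the sum over $j$, the terms with an interior factor $u$ cancel in pairs. What remains is
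\[u_{01}G_0+\sum_{l=1}^{2k}(-1)^lG_l-G_{2k+1}u_{2k,2k+1}=0 .\]
Multiply by $u_{2k+1,0}$, take the trace, and subtract the result from $\partial\phi_\sigma$. This yields
\[\partial\phi_\sigma(0,\dots,2k+1)=\Tr(G_{2k+1}F_{2k,2k+1,0})-\Tr(G_0F_{2k+1,0,1}).\]
Each term is the trace of a product of $k+1$ factors $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We use acyclic models. Consider the $m$-chains of $K(m)$
\[v_m=(0,\dots,m),\qquad w_m=\sum_{i_0,\dots,i_m}\Big(\int_{\Delta^m}t_{i_0}dt_{i_1}\cdots dt_{i_m}\Big)(i_0,\dots,i_m).\]
Let $J:K(m-1)\to K(m)$ be the alternating sum of the chain maps induced by the face inclusions. Then $J^2=0$ and $\partial v_m=Jv_{m-1}$.

We also have $\partial w_m=Jw_{m-1}$. Indeed, the terms of $\partial w_m$ in which an entry other than $i_0$ is omitted cancel, since $\sum dt_i=0$. Since $\sum t_i=1$, the remaining coefficient of $(i_1,\dots,i_m)$ is
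\[\int_{\Delta^m}dt_{i_1}\cdots dt_{i_m}=\int_{\partial\Delta^m}t_{i_1}dt_{i_2}\cdots dt_{i_m}.\]

As $w_0=v_0$, we can start with $z_0=0$ and choose $(m+1)$-chains $z_m$ of $K(m)$ such that
\[w_m-v_m=\partial z_m+Jz_{m-1}.\]
This is possible because $w_m-v_m-Jz_{m-1}$ is a cycle, by induction. The chains $z_m$ depend only on $m$.

Define a $(2k-1)$-cochain on $Y$ by $\beta(\tau)=\phi_\tau(z_{2k-1})$. For a $2k$-simplex $\sigma$ we have $\phi_\sigma(Jz_{2k-1})=\partial\beta(\sigma)$. Lemmas~\ref{lem:tail} and~\ref{lem:bianchi} now give
\[k!(2\pi\ii)^k\omega_k(\sigma)=\phi_\sigma(w_{2k})+O(\zeta^{k+1})=\phi_\sigma(v_{2k})+\partial\beta(\sigma)+O(\zeta^{k+1}).\]
Pair this with $c$, on which $\partial\beta$ vanishes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schatten}]
Schatten norms decrease with $p$. So the first two assertions follow from Theorem~\ref{thm:main}, inequality \eqref{eq:bound} and integrality. For the last, take the exterior tensor product of $k$ copies of Voiculescu's $N$-dimensional projective representation of $\Z^2$. It has dimension $N^k$ and multiplier $e^{2\pi\ii\alpha/N}$, where $[\alpha]$ is, up to sign, the standard symplectic class of $\Z^{2k}$. Its defect has $p$-norm $O(N^{k/p-1})$, while $\ch_k=[\alpha]^k/k!\neq0$.
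\end{proof}

\section{Chern numbers for nilpotent groups}

This section contains the proof of Theorem~\ref{thm:gap}. We begin with a lemma on an arbitrary finitely presented group. Let $|g|$ be the word length and $\Dehn$ the Dehn function, and let $S$ be a ball as in the introduction.

\begin{lemma}\label{lem:extend}
There is $C$ such that every $(S,\delta)$-representation can be redefined outside $S$ so as to satisfy
\begin{equation}\label{eq:tame}
\|F(a,b)\|\leq C\delta\big(1+\Dehn(2|a|+2|b|)\big)\qquad\text{for all }a,b\in\G .
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat\rho$ be the representation of the free group which agrees with $\rho$ on the generators. Suppose that a word $w$ represents $g$ and that its length $l$ is at most the radius of $S$. Then $\|\hat\rho(w)-\rho(g)\|\leq2l\delta$, by induction on $l$. This applies to the relators. Hence $\|\hat\rho(w)-1\|\leq C'\delta\operatorname{Area}(w)$ for every word $w$ representing $1$.

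Choose a geodesic word $w_g$ for each $g$, and put $\rho(g)=\hat\rho(w_g)$ for $g\notin S$. Then $\|\rho(g)-\hat\rho(w_g)\|\leq C''\delta$ for all $g$. Now apply the area estimate to $w_aw_bw_{ab}^{-1}$.
\end{proof}

This modification does not change $E^Y_\rho$. For any larger ball $S'$, it turns $\rho$ into an $(S',C_{S'}\delta)$-representation. Consequently, up to multiplying $\delta$ by a constant, the behavior of $\kappa_c$ near $0$ depends neither on $S$ nor on the representative of $[c]$.

\begin{lemma}\label{lem:nilp}
Let $\G$ be finitely generated and nilpotent, let $\La$ be a normal subgroup, and let $z\in\G$ be central modulo $\La$. There is $L\geq1$ such that, for every $\R[\G/\La]$-module $V$, the module endomorphism $(z-1)^L$ of $V$ induces the zero map on $H^2(\G,V)$.
\end{lemma}

\begin{proof}
A central element acts trivially on cohomology, so $z-1$ induces zero on $H^*(\G/\La,V)$. The group $\G$ acts nilpotently on $\La$, and hence on the finite-dimensional spaces $H^j(\La,\R)$; see \cite[Chapter~I.4]{HMR}. Thus $H^j(\La,V)=H^j(\La,\R)\otimes V$ has a filtration of length $b_j=\dim H^j(\La,\R)$ with quotients $V$, which is preserved by $1\otimes(z-1)$. The $b_j$-th power of this endomorphism therefore kills $H^i(\G/\La,H^j(\La,V))$. By the Hochschild--Serre spectral sequence we can take $L=b_0+b_1+b_2$.
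\end{proof}

The idea of the proof below is to regard the rescaled defect as a $2$-cocycle, as in \cite{Kaz}, \cite{DGLT}, and to average it until its values almost commute with $\rho(\G)$. The averaging is a quantitative version of the mean ergodic arguments for vanishing of reduced cohomology; compare \cite{Bla}, \cite{BRS}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
(1) The upper bound is \eqref{eq:bound}. By polarization, the polynomial $x\mapsto\langle x^k,c\rangle$ on $H^2(\G,\R)$ is nonzero. So it is nonzero at the class of some normalized integral cocycle $\alpha$. For each $N$ there is a finite-dimensional projective unitary representation of $\G$ with multiplier $e^{2\pi\ii\alpha/N}$; this is shown for all virtually polycyclic groups in the proof of \cite[Proposition~7.1]{DG}. Its defect on $S$ is $O(1/N)$. For large $N$, Theorem~\ref{thm:main} gives $\frac1n\langle\ch_k,c\rangle=\langle[\alpha]^k,c\rangle/(k!N^k)$. This proves the lower bound.

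(2) \emph{Step 1: the defect as a cocycle.} Consider the set of all pairs $(\rho,\delta)$, where $\delta\leq1/8$ and $\rho$ is obtained from an $(S,\delta)$-representation by Lemma~\ref{lem:extend}. All matrices below are functions of $(\rho,\delta)$, with values in $M_n(\C)$, where $n=\dim\rho$. Estimates are in operator norm and are uniform in $(\rho,\delta)$. Implied constants may depend on the fixed group elements involved, including the arguments of a cochain.

Let $\mathcal B$ be the algebra of functions which are $O(1)$. For $0<\ep\leq1$ let $\mathcal A_\ep$ be its quotient by the ideal of functions which are $O(\delta^\ep)$. Put $g\cdot X=\rho(g)X\rho(g)^{-1}$. By \eqref{eq:tame},
\begin{equation}\label{eq:action}
g\cdot(g'\cdot X)=(gg')\cdot X+O(\delta\|X\|),
\end{equation}
so $\G$ acts on $\mathcal A_\ep$ by automorphisms. Define coboundaries and multiple cup products of matrix-valued cochains by the usual formulas of the bar complex, using $g\cdot X$. We write $\Theta^k$ for cup powers and $\tr=\frac1n\Tr$.

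Let $\Omega(a,b)=\delta^{-1}F(a,b)\rho(ab)^{-1}\in\mathcal B$. By \eqref{eq:bianchi} and \eqref{eq:tame}, $\partial\Omega=O(\delta)$. Also
\[\Omega^k(a_1,\dots,a_{2k})=\delta^{-k}F(a_1,a_2)\cdots F(a_{2k-1},a_{2k})\rho(a_1\cdots a_{2k})^{-1}+O(\delta).\]
Hence Theorem~\ref{thm:main}(2) gives
\begin{equation}\label{eq:leading}
\frac1n\langle\ch_k(E^Y_\rho),c\rangle=\frac{\delta^k}{k!(2\pi\ii)^k}\tr\langle\Omega^k,c\rangle+O(\delta^{k+1}).
\end{equation}

\emph{Step 2: averaging.} Fix a central series of $\G$ with cyclic quotients. We prove the following for each of its terms $\La$, by induction.
\begin{itemize}
\item[$(*)$] There are $\ep\in(0,1]$, depending only on $\G$, the series and $\La$, and a $\mathcal B$-valued $2$-cochain $\Theta$ which defines a cocycle with values in the fixed point algebra $\mathcal A_\ep^\La$, such that $\tr\langle\Theta^k-\Omega^k,c\rangle=O(\delta^\ep)$.
\end{itemize}
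For $\La=1$ take $\Theta=\Omega$ and $\ep=1$. Assume $(*)$ for $\La$, and let the next term be generated by $\La$ and $z$. Put $V=\mathcal A_\ep^\La$ and $ZX=z\cdot X$. By Lemma~\ref{lem:nilp}, there is a $\mathcal B$-valued $1$-cochain $\beta$, whose values represent elements of $V$, such that
\begin{equation}\label{eq:beta}
(Z-1)^L\Theta=\partial\beta+O(\delta^\ep).
\end{equation}

We claim that there is $A$, depending only on $\G$ and $\La$, such that
\begin{equation}\label{eq:commute}
g\cdot(Z^tX)-Z^t(g\cdot X)=O(t^A\delta^\ep)\quad\text{uniformly in }t\geq1,
\end{equation}
for each $g\in\G$ and each $X\in\mathcal B$ representing an element of $V$. Write $gz^t=z^tgx_t$. Then $x_t\in\La$ and $|x_t|=O(t)$. Subgroups of $\G$ are finitely generated and at most polynomially distorted \cite{Osi}. So $x_t=y_1\cdots y_r$, where the $y_i$ belong to a fixed finite subset of $\La$ and $r$ is polynomially bounded in $t$. The Dehn function of $\G$ is polynomially bounded \cite{GHR}. Repeated use of \eqref{eq:tame} therefore gives
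\[\rho(g)\rho(z)^t=\rho(z)^t\rho(g)\rho(y_1)\cdots\rho(y_r)+O(t^A\delta)\]
for a suitable $A$, which we choose so that also $r=O(t^A)$. Conjugation by each $\rho(y_i)$ is an isometry which moves $X$ by $O(\delta^\ep)$. This proves \eqref{eq:commute}.

Let $\ep'=\ep/(A+L+1)$ and $l=\lceil\delta^{-\ep'}\rceil$. Then both $1/l$ and $l^{A+L}\delta^\ep$ are $O(\delta^{\ep'})$. Consider the polynomials
\[\mu(x)=\frac1l\sum_{t=0}^{l-1}x^t,\qquad P=1-(1-\mu)^L=\mu\sum_{i=0}^{L-1}(1-\mu)^i,\qquad Q=\Big(\frac{1-\mu}{x-1}\Big)^L .\]
They have degree at most $Ll$, and $1-P=Q\,(x-1)^L$. The sums of the absolute values of the coefficients of $P$, $(x-1)P$ and $Q$ are at most $2^L$, $2^{L+1}/l$ and $l^L$, respectively.

Put $\Theta'=P(Z)\Theta$ and $\beta'=Q(Z)\beta$. As $Z$ is an isometry,
\[\Theta'=O(1),\qquad z\cdot\Theta'-\Theta'=O(1/l),\qquad\beta'=O(l^L).\]
Applying \eqref{eq:commute} to the values of $\Theta$ and $\beta$, and using \eqref{eq:beta}, we get
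\begin{gather*}
\partial\Theta'=O(l^A\delta^\ep),\qquad g\cdot\Theta'-\Theta'=O(l^A\delta^\ep)\quad(g\in\La),\\
\Theta-\Theta'=\partial\beta'+O(l^{A+L}\delta^\ep).
\end{gather*}
Thus $\Theta'$ defines a cocycle whose values in $\mathcal A_{\ep'}$ are fixed by $\La$ and $z$. By \eqref{eq:action}, the Leibniz rule holds for $\Theta^i\smile\beta'\smile\Theta'^{\,j}$ up to $O(l^L\delta)$. Therefore
\begin{align*}
\Theta^k-\Theta'^{\,k}&=\sum_{i+j=k-1}\Theta^i\smile(\Theta-\Theta')\smile\Theta'^{\,j}\\
&=\partial\Big(\sum_{i+j=k-1}\Theta^i\smile\beta'\smile\Theta'^{\,j}\Big)+O(l^{A+L}\delta^\ep).
\end{align*}
Since $\tr(g\cdot X)=\tr X$, the trace of the first term is a scalar coboundary, and it vanishes on $c$. So $\Theta'$ and $\ep'$ satisfy $(*)$ for the next term of the series.

\emph{Step 3: conclusion.} Apply $(*)$ to $\La=\G$. The action on the algebra $V=\mathcal A_\ep^\G$ is trivial and $H_2(\G,\R)$ is finite-dimensional. Hence $H^2(\G,V)=H^2(\G,\R)\otimes V$. Writing $[\Theta]=\sum x_i\otimes v_i$, we find in $V$
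\[\langle\Theta^k,c\rangle=\sum\langle x_{i_1}\smile\cdots\smile x_{i_k},c\rangle\,v_{i_1}\cdots v_{i_k}=0 .\]
It follows that $\tr\langle\Omega^k,c\rangle=O(\delta^\ep)$, and \eqref{eq:leading} completes the proof.
\end{proof}

\section{Examples with sharp growth rates}

We now prove Theorems~\ref{thm:carnot} and~\ref{thm:sol}. For the upper bounds on $\kappa_c$ we rescale a cycle by an endomorphism, a device used for Dehn functions in \cite{You}. For the lower bounds we push bundles forward along finite coverings, following \cite{GL}, \cite{Gro}.

\begin{proposition}\label{prop:scale}
Let $\G$ be finitely presented and let $f$ be an endomorphism with $f_*[c]=\mu[c]$ in $H_{2k}(\G,\R)$, where $\mu>0$. Suppose that $\ell(j)\geq1$ is nondecreasing and that $|f^j(g)|=O(\ell(j))$ for each $g\in\G$. Then there is $C$ such that
\[\kappa_c(\delta)\leq C\mu^{-j}\qquad\text{whenever}\qquad C\delta\big(1+\Dehn(C\ell(j))\big)\leq1 .\]
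\end{proposition}

\begin{proof}
Write $f_*c-\mu c=\partial b$. Let $Y_0$ be a finite subcomplex supporting $c$ and $b$, and let $Y_j=\bigcup_{i\leq j}f^i(Y_0)$. In $Y_j$ the cycle $f^j_*c$ is homologous to $\mu^jc$, and $\|f^j_*c\|_1\leq\|c\|_1$. The edges of $Y_j$ have word length $O(\ell(j))$.

Modify a given $(S,\delta)$-representation $\rho$ as in Lemma~\ref{lem:extend}. If $C$ is large enough, the hypothesis on $\delta$ gives $\df_{Y_j}(\rho)\leq1/8$. Thus $E^Y_\rho$ extends to the bundle $E^{Y_j}_\rho$, and \eqref{eq:bound} yields
\[\mu^j|\langle\ch_k(E^Y_\rho),c\rangle|=|\langle\ch_k(E^{Y_j}_\rho),f^j_*c\rangle|\leq C_k'\|c\|_1\,n .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carnot}]
Write $[c]=\sum_{v\geq w}[c_v]$, with $[c_v]$ of weight $v$.

\emph{Upper bound.} The word metric of $\G$ is quasi-isometric to a Carnot--Carath\'eodory metric on $G$, which $D$ multiplies by $2$. So Proposition~\ref{prop:scale} applies to $c_v$ with $f=D$, $\ell(j)=2^j$ and $\mu=2^v$. By the bound on the Dehn function, we can choose $j$ with $2^j\asymp\delta^{-1/d}$. This gives $\kappa_{c_v}(\delta)=O(\delta^{v/d})$. Summing over $v$ and using the remark after Lemma~\ref{lem:extend}, we obtain $\kappa_c(\delta)=O(\delta^{w/d})$.

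\emph{Lower bound.} Let $M=\G\backslash G$, and view the elements of $\mathfrak g$ as vector fields on $M$. The Chern character is rationally surjective, so there is a hermitian bundle $E\to M$ with $\langle\ch_k(E),c_w\rangle\neq0$. Choose a unitary connection $\nabla^0$ on $E$. We first replace it by one whose curvature vanishes in low degrees.

Write $\bar\xi\in\mathfrak g$ for the image of $\xi\in\mathfrak f$. Let $\Psi$ be the Lie algebra homomorphism from $\mathfrak f$ to the operators on smooth sections of $E$ which sends each free generator $\xi$ to $\nabla^0_{\bar\xi}$. Every $\Psi(\xi)$ satisfies the Leibniz rule with respect to the vector field $\bar\xi$ and is compatible with the metric, because these properties pass to commutators. Choose a graded linear section $s:\mathfrak g\to\mathfrak f$. Then $\nabla_X=\Psi(sX)$, for $X\in\mathfrak g$, defines a unitary connection with curvature
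\[R(X,X')=\Psi\big([sX,sX']-s[X,X']\big).\]
If $X$ and $X'$ have degrees $i$ and $i'$, the argument of $\Psi$ is an element of $\mathfrak r$ of degree $i+i'$. So $R(X,X')=0$ when $i+i'<d$.

For $N=2^j$ let $\pi:M\to M$ be the finite covering induced by $D^j$. Let $E_N=\pi_*E$ be the bundle whose fibers are the direct sums of the fibers of $E$ over the sheets, with the induced connection. Its curvature on $(X,X')$ is a direct sum of operators $N^{-i-i'}R(X,X')$. It therefore has norm $O(N^{-d})$.

The Chern character form of $E_N$ is the sum over the sheets of that of $E$. That is, $\ch(E_N)=\pi_!\ch(E)$, where $\pi_!$ is the transfer. On the finite-dimensional space $H^*(M,\R)$ we have $\pi_!\pi^*=\deg\pi$, and hence also $\pi^*\pi_!=\deg\pi$. Since $\pi_*[c_v]=N^v[c_v]$ and $\rk E_N=\deg\pi\cdot\rk E$, it follows that
\[\frac{\langle\ch_k(E_N),c\rangle}{\rk E_N}=\sum_{v\geq w}N^{-v}\,\frac{\langle\ch_k(E),c_v\rangle}{\rk E}.\]
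By Lemma~\ref{lem:holonomy}, there is $C$ such that $\kappa_c(CN^{-d})\geq C^{-1}N^{-w}$ for all large $N=2^j$. As $\kappa_c$ is nondecreasing, the lower bound follows.

\emph{Heisenberg groups.} The group $\HH_{2m+1}$ is invariant under $D(x,y,z)=(2x,2y,4z)$. For $m\geq2$ its Dehn function is quadratic \cite{All}, so the hypotheses hold with $d=2$. Let $\varpi\in\bigwedge^2=\bigwedge^2(\R^{2m})^*$ be the symplectic form. The Gysin sequence reads
\[0\to\operatorname{coker}\big(\varpi:{\textstyle\bigwedge^{j-2}\to\bigwedge^j}\big)\to H^j(\mathfrak g)\to\ker\big(\varpi:{\textstyle\bigwedge^{j-1}\to\bigwedge^{j+1}}\big)\to0 .\]
The left term has weight $j$ and the right term has weight $j+1$. By the Lefschetz decomposition, the left term vanishes for $j>m$ and the right term vanishes for $j\leq m$. Thus $w=2k$ if $2k\leq m$, and $w=2k+1$ otherwise.
\end{proof}

\begin{example}
A finitely generated nilpotent group of class $s$ has Dehn function $O(N^{s+1})$ \cite{GHR}. So Theorem~\ref{thm:carnot} applies with $d=s+1$ to every $D$-invariant lattice in a free nilpotent Lie group of class $s$. For $\HH_3$ we have $d=3$ and $H_2$ has weight $3$. Hence $\kappa_c(\delta)\asymp\delta$, in agreement with Theorem~\ref{thm:gap}.
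\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
Write $\G=\Z^3\rtimes\Z^3$, where the last generator acts trivially. The action is simultaneously diagonalizable with positive eigenvalues, so it extends to an action $s\mapsto A^s$ of $\R^3$. Thus $\G$ is a cocompact lattice in $G=\R^3\rtimes\R^3$, with product $(v,s)(v',s')=(v+A^sv',s+s')$. The class $[c]$ is a fundamental class of $M=\G\backslash G$.

By Dirichlet's unit theorem, $G\cong\mathrm{Sol}_5\times\R$, where $\mathrm{Sol}_5$ is the semidirect product of $\R^3$ with the positive diagonal matrices of determinant one. The Dehn function of $\mathrm{Sol}_5$ is quadratic \cite{Dru}, \cite{LP}. Hence so is that of $\G$.

The endomorphism $f(v,s)=(2v,s)$ satisfies $f_*[c]=8[c]$. Each of the three eigenlines is contracted by some $A^s$. So the distance from $(v,0)$ to the identity in $G$ is $O(\log(2+|v|))$, and $|f^j(g)|=O(j+1)$ for each $g\in\G$. Proposition~\ref{prop:scale} gives $\kappa_c(\delta)\leq C8^{-j}$ with $j\asymp\delta^{-1/2}$. Since $n(\delta)\geq1/(6\kappa_c(\delta))$, this proves the lower bound for $\log n(\delta)$.

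For the upper bound, choose an integer $K$ such that $\|A^s\|\leq(K/2)^N$ whenever $N\geq1$ and $|s|_\infty\leq N$. The subgroup $\G_N=2K^N\Z^3\rtimes2N\Z^3$ has index $64K^{3N}N^3$ in $\G$. The open box
\[\{(v,s):|v|_\infty<K^N,\ |s|_\infty<N\}\]
embeds in $\G_N\backslash G$. The map $(v,s)\mapsto(v/K^N,s/N)$ identifies this box with $(-1,1)^6$. Its derivative along the left-invariant frame $A^s\partial_v,\partial_s$ is $O(1/N)$.

Fix a Bott bundle on $(-1,1)^6$ with a unitary connection which is trivial outside a compact set, so that $\int\ch_3\neq0$. Pull it back to the box, extend it trivially to $\G_N\backslash G$, and push it forward to $M$. The result has rank $e^{O(N)}$, curvature $O(N^{-2})$ and $\langle\ch_3,c\rangle\neq0$. Lemma~\ref{lem:holonomy}, applied with a suitable $N\asymp\delta^{-1/2}$, gives $\log n(\delta)=O(\delta^{-1/2})$.
\end{proof}

\end{document}
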